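\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\Sm}{{\mathbb S}}
\newcommand{\I}{{\cal I}}
\newcommand{\M}{{\cal M}}
\newcommand{\Pb}{\overline{\Pi}}
\newcommand{\f}{{\rm f}}
\newcommand{\bo}{{\rm b}}
\newcommand{\cl}{{\rm c}}

\begin{document}

\begin{center}
{\Large\bf Bosonic and Fermionic Quantum Noise to All Orders\\ in Multi-terminal Junctions}
\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare the counting statistics of free bosons and fermions which cross the same junction and are fed by the same heat baths. For scale invariant junctions with two leads, the bosonic particle noise is known to be the larger one. We prove that this inequality stems from an identity between probability distributions. At each energy, the number of bosons transferred to any group of leads is distributed as the number of fermions plus an independent compound Poisson variable. The number of leads, the temperatures and the energy dependent scattering matrix are arbitrary. It follows that every even cumulant of the bosonic particle or heat current dominates the modulus of the fermionic one. Optimal universal upper bounds are also obtained. We show that the identity fails for observables which distinguish three leads. For these, the differences of the Bose, Boltzmann and Fermi generating functions are still convex, which orders the rate functions of all currents.
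\end{abstract}

\section{Introduction}

The fluctuations of a current reveal properties of the carriers which are invisible in its mean value \cite{L98,BB00}. Quantum statistics is the basic example: bosons tend to bunch, while fermions avoid each other. The noise power captures only the first trace of this difference. The complete information is contained in the distribution of the transferred particles and heat, known as full counting statistics \cite{LL93,K03}. It is natural to ask how the bosonic and fermionic distributions are related when all other conditions are equal.

Mintchev, Santoni and Sorba \cite{MSS15} considered two leads, attached to heat reservoirs $R_i=(\beta_i,\mu_i)$ and joined by a scale invariant scattering matrix. They proved that the particle noise powers satisfy
\begin{equation}
P^N_\bo\geq P^N_\f \label{old}
\end{equation}
for $\mu_i<0$, where both are defined. They also showed that the noise grows with the mean chemical potential, and they bounded it away from scale invariance. The extension to higher correlators was left for future work.

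Much is known about each statistics separately. Higher current correlators in the two-lead junction were computed in \cite{MSS16,MSS18}. Abanov and Ivanov \cite{AI09} factorized the fermionic charge transfer into independent single-particle events, and Kambly and Ivanov \cite{KI09} showed that joint multi-terminal statistics has no such factorization. For particles which are simply counted in a region, decompositions into Bernoulli and geometric variables are classical \cite{HKPV06}, and convex comparisons with the Poisson process are available \cite{BY14}. Bounds on skewness and kurtosis, including the non-negativity of the bosonic kurtosis, are discussed in \cite{P22}. Recent uncertainty relations \cite{PTS24,BS25,TS26} constrain the second cumulant, and \cite{PTS24} exploits the opposite signs of its quantum part for the two statistics. Finally, bosonic and fermionic transition probabilities obey alternating sum rules \cite{JC23,RJC26}. To our knowledge, these works give no inequality between the two transport statistics beyond the second cumulant.

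In this paper we replace (\ref{old}) by the equality in distribution
\begin{equation}
X_\bo\;\stackrel{\rm d}{=}\;X_\f+Y\,. \label{new}
\end{equation}
Here $X_\bo$ and $X_\f$ are the net numbers of bosons and fermions delivered to any chosen group of leads at a given energy, and $Y$ is a compound Poisson variable independent of $X_\f$. Nothing but unitarity is required of the scattering matrix. The inequality (\ref{old}) is obtained by taking the variance of (\ref{new}) and integrating over the energy. The other cumulants give an infinite family of further inequalities, for heat as well as for particles. The key step is to show that the poles of the bosonic generating function and the zeros of the fermionic one are ordered one by one.

Section 2 introduces the junction and its generating functions. In section 3 we establish (\ref{new}). Section 4 describes the consequences for the particle and heat currents. In section 5 we treat correlations among three or more leads, where we find both the limit of validity of (\ref{new}) and a substitute for it. Section 6 collects our conclusions. Some technical points are deferred to the appendices A--C.

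\section{The junction and its counting statistics}

We take $n\geq2$ leads $L_i$ with reservoirs $R_i=(\beta_i,\mu_i)$ and set $\hbar=k_{\rm B}=1$. A lead with several channels counts as several leads with equal parameters. The junction is a unitary $n\times n$ matrix $\Sm(\omega)$, which depends measurably on the energy $\omega\geq0$. Neither scale invariance nor time reversal symmetry is assumed. We work in the common domain $\mu_i<0$ of the two statistics. There
\begin{equation}
Z={\rm diag}(z_1,\dots,z_n)\,,\qquad z_i=\e^{-\beta_i(\omega-\mu_i)}\in(0,1)\,,
\end{equation}
and the Fermi and Bose occupations are $d_\f=Z(1+Z)^{-1}$ and $d_\bo=Z(1-Z)^{-1}$.

Fix a group $\I$ of $r$ leads, $1\leq r\leq n-1$. Let $\Pi$ be the diagonal projector on $\I$ and put
\begin{equation}
\Pb=1-\Pi\,,\qquad \Pi'=\Sm^*\Pi\,\Sm\,,\qquad u^\Pi=1+(u-1)\Pi\,.
\end{equation}
At fixed energy, the occupation numbers of the $n$ modes are recorded before and after the scattering. We denote by $X$ the net number of particles gained by the reservoirs in $\I$. For $|u|=1$ the generating function $G(u)=\langle u^X\rangle$ is (see \cite{LL93,K03} and appendix A)
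\begin{equation}
G_\f(u)=\frac{\det(1+Zu^{-\Pi}u^{\Pi'})}{\det(1+Z)}\,,\qquad
G_\bo(u)=\frac{\det(1-Z)}{\det(1-Zu^{-\Pi}u^{\Pi'})}\,. \label{G}
\end{equation}
We also need Boltzmann particles, which arrive in Poisson numbers with means $z_j$ and scatter independently. For them
\begin{equation}
G_\cl(u)=\exp\tr\big[Z(u^{-\Pi}u^{\Pi'}-1)\big]\,. \label{Gc}
\end{equation}

A current is specified by the amount $w(\omega)$ carried by one particle, where $w$ is real, measurable and polynomially bounded. The particle current has $w=1$. The heat current in $L_i$ has $\I=\{i\}$ and $w=\omega-\mu_i$. As usual, the zero frequency cumulants are defined by the Levitov--Lesovik formula
\begin{equation}
K_s(\lambda)=\int_0^\infty\frac{\rd\omega}{2\pi}\ln G_s\big(\e^{\ri\lambda w(\omega)};\omega\big)\,,\qquad
\kappa^s_l=(-\ri\partial_\lambda)^lK_s(0)\,,\qquad s=\f,\cl,\bo\,. \label{K}
\end{equation}
The first cumulant is the mean current $J_s$. The second is the noise power \cite{B92}
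\begin{equation}
P_{\f,\bo}=\int_0^\infty\frac{\rd\omega}{2\pi}\,w^2\sum_{j,l}|A_{jl}|^2\,d_j(1\mp d_l)\,,\qquad A=\Pi'-\Pi\,, \label{noise}
\end{equation}
where $d_j$ are the entries of $d_\f$ or $d_\bo$. For $n=2$ and $\tau=|\Sm_{12}|^2$ one has $|A_{11}|=|A_{22}|=\tau$ and $|A_{12}|^2=\tau(1-\tau)$, which reproduces the noise powers of \cite{MSS15}. The extension of (\ref{old}) to $n>2$ follows from (\ref{noise}) term by term. The higher cumulants contain terms of both signs and require a different argument.

\section{Fermionic and bosonic particle fluctuations}

In this section the energy is fixed. The eigenvalues of a Hermitian matrix $H$ are denoted by $e_1(H)\geq e_2(H)\geq\cdots$. Consider the non-negative matrices
\begin{equation}
C^+=Z^{1/2}\,\Pb\,\Pi'\,\Pb\,Z^{1/2}\,,\qquad C^-=Z^{1/2}\,\Pi\,(1-\Pi')\,\Pi\,Z^{1/2}\,,
\end{equation}
acting on the ranges of $\Pb$ and $\Pi$ respectively. They describe the transmission into and out of $\I$, and their ranks are at most $n_0=\min(r,n-r)$. We set $c_a^\pm=e_a(C^\pm)$. Let $\zeta_a^+$ be the $a$-th largest $z_j$ with $j\notin\I$, and $\zeta_a^-$ the $a$-th largest with $j\in\I$.

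Our main result is the following. {\it For every unitary $\Sm$ and every group $\I$,
\begin{equation}
G_\f(u)=\prod_{\sigma=\pm}\prod_{a=1}^{n_0}\frac{1+p_a^\sigma u^{\sigma}}{1+p_a^\sigma}\,,\qquad
G_\bo(u)=\prod_{\sigma=\pm}\prod_{a=1}^{n_0}\frac{1-q_a^\sigma}{1-q_a^\sigma u^{\sigma}}\,, \label{fact}
\end{equation}
where $u^\pm=u^{\pm1}$ and the parameters satisfy
\begin{equation}
0\leq p_a^\sigma\leq c_a^\sigma\leq q_a^\sigma\leq\zeta_a^\sigma<1\,. \label{chain}
\end{equation}
Moreover, each $q_a^\sigma$ is a non-decreasing function of each $z_j$.}

The first formula in (\ref{fact}) is the factorization of \cite{AI09}. We rederive it along the way, because the comparison needs a precise labelling of the factors.

\subsection{Factorization and ordering}

Introduce the Hermitian matrices
\begin{equation}
F=d_\f^{1/2}\Pi'd_\f^{1/2}+(1-d_\f)\Pi\,,\qquad B=d_\bo^{1/2}\Pi'd_\bo^{1/2}-(1+d_\bo)\Pi\,.
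\end{equation}
The matrix $F\geq0$ is the effective transparency operator of \cite{AI09}, and $B$ is its bosonic analogue. Since $Z$ commutes with $\Pi$,
\begin{align}
Z^{-1}u^\Pi+u^{\Pi'}&=d_\f^{-1/2}\,[1+(u-1)F]\,d_\f^{-1/2}\,,\\
Z^{-1}u^\Pi-u^{\Pi'}&=d_\bo^{-1/2}\,[1-(u-1)B]\,d_\bo^{-1/2}\,. \label{pencil}
\end{align}
Taking determinants and comparing with (\ref{G}), we get
\begin{equation}
G_\f(u)=u^{-r}\det[1+(u-1)F]\,,\qquad G_\bo(u)=\frac{u^r}{\det[1-(u-1)B]}\,. \label{GFB}
\end{equation}

Let $F_0$ and $B_0$ be the compressions of $F$ and $B$ to the range of $\Pb$. On that space, with $C=C^+$,
\begin{equation}
F_0=(1+Z)^{-1/2}C(1+Z)^{-1/2}\,,\qquad B_0=(1-Z)^{-1/2}C(1-Z)^{-1/2}\,.
\end{equation}
These matrices have the same spectra as $C^{1/2}(1\pm Z)^{-1}C^{1/2}$. Now $0\leq\Pi'\leq1$ implies $0\leq C\leq Z<1$, and inversion reverses the order of positive matrices. Therefore
\begin{equation}
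C^{1/2}(1+Z)^{-1}C^{1/2}\leq C(1+C)^{-1}\,,\qquad C^{1/2}(1-Z)^{-1}C^{1/2}\geq C(1-C)^{-1}\,. \label{jensen}
\end{equation}
By Cauchy's interlacing theorem \cite{Bh97}, a compression $H_0$ of $H$ to a subspace of codimension $r$ obeys $e_{a+r}(H)\leq e_a(H_0)\leq e_a(H)$. We use the first inequality for $F$ and the second for $B$. Together with (\ref{jensen}) they give, for $a=1,\dots,n-r$,
\begin{equation}
0\leq\phi_a^+\equiv e_{a+r}(F)\leq\frac{c_a^+}{1+c_a^+}\,,\qquad b_a^+\equiv e_a(B)\geq\frac{c_a^+}{1-c_a^+}\,. \label{plus}
\end{equation}
For $a>n_0$ both numbers vanish. Indeed $c_a^+=0$ in this case, and $B$ has at most $r$ positive eigenvalues because $B\leq d_\bo^{1/2}\Pi'd_\bo^{1/2}$.

The remaining $r$ eigenvalues are located by symmetry. Replacing $\I$ with its complement maps
\begin{equation}
F\mapsto1-F\,,\qquad B\mapsto-1-B\,,\qquad C^+\leftrightarrow C^-\,. \label{compl}
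\end{equation}
Hence the $r$ largest eigenvalues of $F$ have the form $1-\phi_a^-$, and the $r$ smallest eigenvalues of $B$ have the form $-1-b_a^-$. The numbers $\phi_a^-$ and $b_a^-$ obey the bounds (\ref{plus}) with $c_a^-$, and vanish for $a>n_0$. Each of these eigenvalues absorbs one power of $u$ in (\ref{GFB}):
\begin{align}
u^{-1}[1+(u-1)(1-\phi)]&=1+(u^{-1}-1)\phi\,,\\
u^{-1}[1+(u-1)(1+b)]&=1-(u^{-1}-1)b\,.
\end{align}
Setting $p=\phi/(1-\phi)$ and $q=b/(1+b)$ we obtain (\ref{fact}). The bounds (\ref{plus}) become $0\leq p_a^\sigma\leq c_a^\sigma\leq q_a^\sigma$.

\subsection{Dependence on the reservoirs}

Let $0<x<1$ and $u=1/x$. The matrix $1-(u-1)B$ has one negative eigenvalue for each $a$ with $q_a^+>x$, and no others. By (\ref{pencil}) and Sylvester's law of inertia, the number of such $a$ equals the number of negative eigenvalues of
\begin{equation}
H(x)=Z^{-1}(x\Pb+\Pi)-x(1-\Pi')-\Pi'\,.
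\end{equation}
This matrix decreases when any $z_j$ increases, so that number cannot decrease. Since $x$ is arbitrary, each $q_a^+$ is non-decreasing in $z_j$.

Furthermore $H(x)\geq Z^{-1}(x\Pb+\Pi)-1$. The right hand side is diagonal, and its negative entries correspond to the leads $j\notin\I$ with $z_j>x$. Thus $q_a^+\leq\zeta_a^+$. The statements for $q_a^-$ follow from (\ref{compl}), which completes the proof of (\ref{fact}, \ref{chain}).

The chain (\ref{chain}) is optimal. Let $\Sm$ be the permutation which exchanges the lead of $\zeta_a^+$ with that of $\zeta_a^-$ for each $a\leq n_0$, and reflects all other leads. Then $X$ is a signed sum of independent incoming occupation numbers, and $p_a^\sigma=c_a^\sigma=q_a^\sigma=\zeta_a^\sigma$. We call this the ballistic junction.

\subsection{The bosonic excess}

Expanding the logarithms of (\ref{fact}) and using (\ref{Gc}), we find
\begin{equation}
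\ln G_s(u)=\sum_{k\neq0}\nu_s(k)\,(u^k-1)\,,
\end{equation}
where for $k\geq1$
\begin{equation}
\nu_\f(\pm k)=-\frac1k\sum_a(-p_a^\pm)^k\,,\qquad
\nu_\cl(\pm k)=\delta_{k1}\sum_ac_a^\pm\,,\qquad
\nu_\bo(\pm k)=\frac1k\sum_a(q_a^\pm)^k\,.
\end{equation}
The inequalities (\ref{chain}) now imply
\begin{equation}
|\nu_\f(k)|\leq\nu_\bo(k)\,,\qquad \nu_\cl(k)\leq\nu_\bo(k)\qquad\text{for all }k\neq0\,. \label{nu}
\end{equation}
Consequently $G_\bo/G_\f$ is the generating function of
\begin{equation}
Y=\sum_{k\neq0}k\,N_k\,,
\end{equation}
where the $N_k$ are independent Poisson variables with the summable means $\nu_\bo(k)-\nu_\f(k)\geq0$. This proves (\ref{new}). For the ballistic junction only even $k$ contribute, and (\ref{new}) reduces to the familiar splitting of a geometric variable into its parity and an even part.

In the same way, $X_\bo$ is infinitely divisible and equals the Boltzmann transfer plus an independent compound Poisson variable. Jensen's inequality applied to (\ref{new}) gives
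\begin{equation}
\big\langle\varphi(X_\bo-\langle X_\bo\rangle)\big\rangle\geq\big\langle\varphi(X_\f-\langle X_\f\rangle)\big\rangle
\end{equation}
for every convex function $\varphi$. The Shannon entropy of $X_\bo$ is also at least that of $X_\f$, since adding an independent variable cannot lower the entropy.

\section{Particle and heat noise}

\subsection{General properties}

Let $\M_s$ be the image of the signed measure $\nu_s(k;\omega)\,\rd\omega/2\pi$ under the map $(k,\omega)\mapsto k\,w(\omega)$. By (\ref{chain}), all parameters are bounded by $\rho\,\e^{-\beta\omega}$, where $\beta=\min_j\beta_j$ and $\rho=\max_j\e^{\beta_j\mu_j}<1$. Hence $|\M_s|$ is finite and has moments of all orders. From (\ref{K}, \ref{nu}) we get
\begin{equation}
K_s(\lambda)=\int(\e^{\ri\lambda x}-1)\,\M_s(\rd x)\,,\qquad |\M_\f|\leq\M_\bo\,. \label{levy}
\end{equation}
Thus {\it $K_\bo-K_\f$ is the cumulant generating function, per unit time, of a compound Poisson process.} Because $w$ is arbitrary, this covers the particle current, the heat current and their joint statistics in any given lead.

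Since $\kappa_l^s$ is the $l$-th moment of $\M_s$, we obtain
\begin{equation}
\kappa^\bo_{2l}\geq|\kappa^\f_{2l}|\,,\qquad l=1,2,\dots\,. \label{even}
\end{equation}
The odd cumulants are constrained as well. The differences $\Delta_l=\kappa_l^\bo-\kappa_l^\f$ are the moments of a positive measure, so that
\begin{equation}
\sum_{i,j\geq1}\overline{\xi}_i\,\xi_j\,\Delta_{i+j}\geq0 \label{hankel}
\end{equation}
for every finite sequence $\xi_i$. For instance $\Delta_3^2\leq\Delta_2\Delta_4$. The bosonic cumulants satisfy (\ref{hankel}) on their own. For the particle current the measure lives on the integers, whence $|\Delta_1|\leq\Delta_2\leq\Delta_4\leq\cdots$. The first of these relations sharpens (\ref{old}) to
\begin{equation}
P_\bo^N-P_\f^N\geq\big|J^N_\bo-J^N_\f\big|\,. \label{gapJ}
\end{equation}

A second sharpening involves the transmission. Each pair of factors in (\ref{fact}) contributes $q/(1-q)^2$ and $p/(1+p)^2$ to the two variances. Both functions increase on $[0,1)$, so (\ref{chain}) gives
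\begin{equation}
P_\bo-P_\f\geq\frac2\pi\int_0^\infty\rd\omega\,w^2\sum_{\sigma,a}\frac{(c_a^\sigma)^2}{[1-(c_a^\sigma)^2]^2}\,. \label{gap}
\end{equation}
The particle noise gap is therefore strictly positive, unless $\I$ is decoupled at almost all energies.

The last step of (\ref{chain}) yields upper bounds which depend only on the reservoirs:
\begin{align}
|\kappa_{2l}^\f|\leq\kappa_{2l}^\bo&\leq\int_0^\infty\frac{\rd\omega}{2\pi}\,w^{2l}\sum_{\sigma,a}{\rm Li}_{1-2l}(\zeta_a^\sigma)\,, \label{up1}\\
P_\f&\leq\int_0^\infty\frac{\rd\omega}{2\pi}\,w^2\sum_{\sigma,a}\frac{\zeta_a^\sigma}{(1+\zeta_a^\sigma)^2}\,. \label{up2}
\end{align}
Here $a$ runs up to $n_0$. A junction which is ballistic at every energy saturates (\ref{gap}), (\ref{up2}) and the second inequality in (\ref{up1}).

Finally, raising the temperature or the chemical potential of any reservoir increases its $z_j$ at all energies. By section 3.2 the measure $\M_\bo$ increases, at fixed $w$. For bosons such a change thus adds an independent compound Poisson process to the transport, whatever the junction.

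\subsection{Scale invariant junctions}

Let $\Sm$ be independent of the energy. For $n=2$ and $\I=\{1\}$ one has $c^+=\tau z_2$ and $c^-=\tau z_1$. For $\tau>0$, the parameters $p^+$ and $q^+$ are the roots in $(0,1)$ of
\begin{equation}
\tau\Big(\frac{z_2}{x}+z_1x\Big)=1+z_1z_2\pm(1-\tau)(z_1+z_2)\,,
\end{equation}
with the upper sign for $p^+$. Exchanging $z_1$ and $z_2$ gives $p^-$ and $q^-$. The integral (\ref{gap}) is elementary, and in the original setting of \cite{MSS15} it gives
\begin{equation}
P_\bo^N-P_\f^N\geq\sum_{i=1}^2\frac{\tau^2}{\pi\beta_i\,(\e^{-2\beta_i\mu_i}-\tau^2)}\,,
\end{equation}
with equality at $\tau=1$.

For any $n$, let $\mu_+$ be the mean chemical potential and keep the differences $\mu_i-\mu_j$ fixed. For the particle and heat currents, the integrand of (\ref{K}) depends on $\omega$ and $\mu_+$ only through $\omega-\mu_+$. Hence
\begin{equation}
\partial_{\mu_+}K_s(\lambda)=\frac1{2\pi}\ln G_s\big(\e^{\ri\lambda w(0)};0\big)\,.
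\end{equation}
At second order the right hand side produces a variance. The growth of the particle and heat noise with $\mu_+$, found in \cite{MSS15} for two leads at equal temperatures, is therefore valid for any number of leads and any temperatures. By (\ref{nu}), each excess $\Delta_{2l}$ is non-decreasing in $\mu_+$ too.

\subsection{Relaxing the measurement protocol}

Section 3 uses only that $\Sm$ is unitary and that $0<Z<1$ commutes with $\Pi$. Take any finite system with a quadratic, number conserving and possibly time dependent Hamiltonian. Let $\Sm$ be its one-particle propagator and $\Pi$ the projector on a subsystem. Let the initial state be quasi-free, with a fugacity matrix $Z$ of the above type, thermal or not. Then (\ref{G}) is the exact generating function of the change in the particle number of the subsystem. Consequently (\ref{new}) holds at every finite time, for arbitrary coupling and driving.

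One may also study the distribution of the current operator itself, as in \cite{MSS16,MSS18}. This amounts to replacing $u^{-\Pi}u^{\Pi'}$ by $\e^{\ri\lambda wA}$ in (\ref{G}, \ref{K}), and it changes the cumulants beyond the second. We show in appendix B that (\ref{new}), (\ref{even}) and (\ref{hankel}) remain true with this definition, for any single lead of an $n$-terminal junction.

\section{Multi-terminal correlations}

We now give each lead its own weight. With $W={\rm diag}(w_1,\dots,w_n)$ real, let
\begin{equation}
X_W=\sum_jw_j\,(N_j^{\rm out}-N_j^{\rm in})\,,
\end{equation}
where $N_j^{\rm in}$ and $N_j^{\rm out}$ are the occupation numbers before and after the scattering. If the $w_j$ take two values, particle number conservation makes $X_W$ a multiple of the variable $X$ of section 3.

\subsection{The limit of validity of the decomposition}

{\it A decomposition $X_{W,\bo}\stackrel{\rm d}{=}X_{W,\f}+Y$ with independent $Y$ exists for all junctions and reservoirs if and only if the weights take at most two values.} It remains to treat three distinct weights $w_1<w_2<w_3$. We join the corresponding leads by the scale invariant matrix
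\begin{equation}
\Sm_{ij}=\tfrac23-\delta_{ij}\,,
\end{equation}
let all other leads reflect, and take equal reservoirs, $Z=z$. The matrix $U=\e^{-\ri\lambda W}\Sm\,\e^{\ri\lambda W}\Sm$ is unitary. By appendix A, the ratio of the two characteristic functions is
\begin{equation}
\frac{(1-z^2)^3}{\det(1-z^2U^2)}=1+z^2(\tr U^2-3)+O(z^4)\,, \label{ratio}
\end{equation}
uniformly in real $\lambda$. With $u_j=\e^{\ri\lambda w_j}$, the symmetric matrix $V=\Sm\,\e^{\ri\lambda W}\Sm$ has the entries $V_{11}=(u_1+4u_2+4u_3)/9$ and $V_{12}=2(2u_3-u_1-u_2)/9$, and their cyclic permutations. From $\tr U^2=\sum_{j,l}V_{jl}^2/(u_ju_l)$ one gets
\begin{align}
81\,\tr U^2=51&+32\sum_{i<j}\big[\cos2\lambda(w_i-w_j)-\cos\lambda(w_i-w_j)\big]\nonumber\\
&+64\sum_{\rm cyclic}\cos\lambda(2w_1-w_2-w_3)\,.
\end{align}
Put $a=w_2-w_1$ and $b=w_3-w_2$. The frequencies $a$, $b$, $a+b$ have negative coefficients. Those with positive coefficients are $0$, $2a$, $2b$, $2a+2b$, $2a+b$, $a+2b$ and $|a-b|$. Choose $x=a+b$ if $a\neq b$, and $x=a$ otherwise. In both cases $x$ is absent from the second list.

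For small $z$, the average over $\lambda$ of (\ref{ratio}) times $\e^{-\ri\lambda x}$ is therefore negative. If $Y$ existed, this average would be the probability of $Y=x$, which is impossible.

The obstruction survives the energy integration, because
\begin{equation}
K_\bo-K_\f=\frac{\e^{2\beta\mu}}{4\pi\beta}\,(\tr U^2-3)+O(\e^{4\beta\mu})
\end{equation}
as $\mu\to-\infty$. It occurs already for the difference of the particle currents in two of the three leads, at equilibrium.

\subsection{Convexity and large fluctuations}

A weaker comparison holds without any restriction on the weights. Let $\Gamma_s(W)=\ln\langle\e^{X_W}\rangle_s$. {\it For every unitary $\Sm$, the differences
\begin{equation}
\Gamma_\bo(W)-\Gamma_\cl(W)\qquad\text{and}\qquad\Gamma_\cl(W)-\Gamma_\f(W) \label{convex}
\end{equation}
are jointly convex in $(w_1,\dots,w_n)$.} The first may take the value $+\infty$. The proof is given in appendix C.

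The Hessian of (\ref{convex}) at $W=0$ orders the three noise matrices, cross correlations included. At $W\neq0$ it orders them in every exponentially biased ensemble with $\Gamma_\bo<\infty$. A convex function lies above its tangent plane, so the centered functions $\widetilde\Gamma_s=\Gamma_s-\langle X_W\rangle_s$ obey
\begin{equation}
0\leq\widetilde\Gamma_\f(W)\leq\widetilde\Gamma_\cl(W)\leq\widetilde\Gamma_\bo(W)\,. \label{cent}
\end{equation}
Consider any finite family of currents with weights $W_\alpha(\omega)$, for example all particle and heat currents. The rate function for a deviation $y$ from their mean values is defined by
\begin{equation}
I_s(y)=\sup_\theta\Big\{\sum_\alpha\theta_\alpha y_\alpha-\int_0^\infty\frac{\rd\omega}{2\pi}\,\widetilde\Gamma_s\Big(\sum_\alpha\theta_\alpha W_\alpha(\omega);\omega\Big)\Big\}\,.
\end{equation}
From (\ref{cent}) we conclude that
\begin{equation}
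I_\bo(y)\leq I_\cl(y)\leq I_\f(y)\qquad\text{for all }y\,.
\end{equation}
Whenever these functions govern the long time limit, a deviation of any size and direction is, at the exponential scale, at least as likely for bosons as for fermions.

\section{Outlook and conclusions}

We compared free bosons and fermions in an arbitrary junction with the same reservoirs, and found the following.

(i) The bosonic transfer to any group of leads is distributed as the fermionic one plus independent compound Poisson noise. This implies the inequalities (\ref{even}, \ref{hankel}) for particle and heat cumulants of all orders, and the sharpened forms (\ref{gapJ}, \ref{gap}) of the noise inequality of \cite{MSS15}.

(ii) The ballistic junction maximizes all even bosonic cumulants and, in the common domain, the fermionic noise. Heating or filling any reservoir adds independent noise to the bosonic transport.

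(iii) The decomposition holds universally exactly for observables which divide the leads into two groups. For all other observables the generating functions still differ by convex functions, and the rate functions are ordered.

We have not decided whether the individual even cumulants beyond the second remain ordered when the weights take three or more values. It would also be interesting to know what survives of (\ref{new}) for junctions which create particles in pairs.

\appendix

\section{The generating functions}

Let $\Lambda(T)$ be the second quantization of an $n\times n$ matrix $T$, so that $\Lambda(T_1)\Lambda(T_2)=\Lambda(T_1T_2)$. For fermions $\tr\Lambda(T)=\det(1+T)$. For bosons $\tr\Lambda(T)=1/\det(1-T)$ if the spectral radius of $T$ is below one \cite{K03}. The transition between the occupation patterns $N$ and $N'$ has probability
\begin{equation}
\frac{\prod_jz_j^{N_j}}{\tr\Lambda(Z)}\,\big|\langle N'|\Lambda(\Sm)|N\rangle\big|^2\,.
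\end{equation}
Summing over $N$ and $N'$ gives
\begin{equation}
\langle\e^{X_W}\rangle=\frac{\tr\Lambda(Z\e^{-W}\Sm^*\e^W\Sm)}{\tr\Lambda(Z)}\,. \label{mgf}
\end{equation}
The choice $W=\Pi\ln u$ yields (\ref{G}), and $W\mapsto\ri\lambda W$ yields the characteristic functions of section 5.1. For real $W$ the numerator is a sum of non-negative terms. It equals $\tr\Lambda(T^*T)$, with
\begin{equation}
T(W)=\e^{W/2}\,\Sm\,Z^{1/2}\,\e^{-W/2}\,. \label{T}
\end{equation}
For Boltzmann particles the Poisson law gives $\Gamma_\cl(W)=\tr(T^*T)-\tr Z$.

To check (\ref{noise}), put $u=\e^{\ri\lambda}$ and write $\ln G=\pm\tr\ln[1\pm d\,(u^{-\Pi}u^{\Pi'}-1)]$. Since $\tr(d\,[\Pi,\Pi'])=0$, the expansion in $\lambda$ reads
\begin{equation}
\ln G=\ri\lambda\,\tr(dA)-\tfrac12\lambda^2\,\tr[d\,A\,(1\mp d)\,A]+O(\lambda^3)\,.
\end{equation}

\section{Cumulants of the current operator}

Let $\I=\{i\}$ and $\tau=1-|\Sm_{ii}|^2$. The case $\tau=0$ is trivial. Otherwise $A$ has rank two, with eigenvalues $\pm\sqrt\tau$. Thus $\e^{\ri\lambda wA}=u^\Sigma$, where $u=\e^{\ri\lambda w\sqrt\tau}$ and $\Sigma={\rm diag}(1,-1,0,\dots,0)$ in the eigenbasis of $A$. Let $\delta$ be the $2\times2$ compression of $d_\f$ or $d_\bo$ to the range of $A$. With the upper sign for fermions,
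\begin{equation}
D_\pm(u)\equiv\frac{\det(1\pm Zu^\Sigma)}{\det(1\pm Z)}=1\pm\big[\gamma_1(u-1)+\gamma_2(u^{-1}-1)\big]\,,
\end{equation}
where $\gamma_j=\delta_{jj}\mp\det\delta>0$. The generating functions are $D_+$ and $1/D_-$.

We have $D_-(1)=1$, and $D_-\to-\infty$ for $u\to0^+$ and $u\to+\infty$. So its two zeros are $1/q^+$ and $q^-$, with $q^\pm\in(0,1)$. For fermions $\delta<1/2$, so $D_+(-1)=\det(1-2\delta)>0$. The same argument on the negative axis gives the zeros $-1/p^+$ and $-p^-$, with $p^\pm\in(0,1)$. Hence (\ref{fact}) holds with $n_0=1$.

Let $v=1/p^+$. The equation $D_+(-v)=0$ says that $Z^{1/2}RZ^{1/2}$ has the eigenvalue $1$, where
\begin{equation}
R={\rm diag}(v,v^{-1},-1,\dots,-1)\leq v^\Sigma\,.
\end{equation}
The largest eigenvalue of $Z^{1/2}u^\Sigma Z^{1/2}$ is therefore at least $1$ at $u=v$, while it is below $1$ at $u=1$. By continuity $D_-$ vanishes somewhere in $(1,v]$, which means $q^+\geq p^+$. At that zero $u\max_jz_j\geq1$, so $q^+\leq\max_jz_j$. Replacing $\Sigma$ by $-\Sigma$ gives the same bounds for $q^-$.

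It follows that $|\nu_\f|\leq\nu_\bo$. The derivations of (\ref{new}) and (\ref{levy})--(\ref{hankel}) then apply, with $w$ replaced by $w\sqrt\tau$.

\section{Convexity of the differences}

Let $\e^{\ell_1}\geq\dots\geq\e^{\ell_n}$ be the eigenvalues of $T^*T$, with $T$ given by (\ref{T}). By appendix A, up to constants,
\begin{equation}
\Gamma_\cl-\Gamma_\f=\sum_ag_1(\ell_a)\,,\qquad\Gamma_\bo-\Gamma_\cl=\sum_ag_2(\ell_a)\,,
\end{equation}
where
\begin{equation}
g_1(\ell)=\e^\ell-\ln(1+\e^\ell)\,,\qquad g_2(\ell)=-\ln(1-\e^\ell)-\e^\ell\,.
\end{equation}
The bosonic expression is finite exactly when $\ell_1<0$. The derivatives $g_{1,2}'=\e^{2\ell}/(1\pm\e^\ell)$ are positive and increasing, so both functions are increasing and convex.

We apply the standard combination of complex interpolation and antisymmetric tensor powers (see e.g.\ \cite{SBT17}). One has
\begin{equation}
\ell_1+\dots+\ell_k=2\ln\|\wedge^kT(W)\|\,. \label{wedge}
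\end{equation}
Let $W_t=(1-t)W_0+tW_1$ with complex $t$. The matrix $\wedge^kT(W_t)$ is entire in $t$. Its norm depends only on ${\rm Re}\,t$, because ${\rm Im}\,t$ contributes unitary factors on the left and on the right. By Hadamard's three lines theorem, (\ref{wedge}) is convex in $W$. In particular the domain $\ell_1<0$ is convex.

For $0\leq t\leq1$, the partial sums of the sequence $\ell_a(W_t)$ are thus bounded by those of $(1-t)\ell_a(W_0)+t\,\ell_a(W_1)$. Such weak majorization implies the corresponding inequality between the sums of any increasing convex function $g$ \cite{Bh97}. Therefore
\begin{align}
\sum_ag(\ell_a(W_t))&\leq\sum_ag\big((1-t)\ell_a(W_0)+t\,\ell_a(W_1)\big)\nonumber\\
&\leq(1-t)\sum_ag(\ell_a(W_0))+t\sum_ag(\ell_a(W_1))\,.
\end{align}
Taking $g=g_1$ and $g=g_2$ proves the convexity of (\ref{convex}).

\end{document}
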